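\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,booktabs,tabularx,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{nosep,leftmargin=*}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{\emph{#1}}}
\newcommand{\credit}[2]{\par\noindent{\small\textsc{#1:} #2}\par}

\title[Sharp B\'ezout and Pl\"unnecke--Ruzsa constants]{The best B\'ezout and Pl\"unnecke--Ruzsa constants\\ for convex bodies}
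\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp uniform cover inequality for mixed volumes of arbitrary convex bodies. It shows that the best constant in the B\'ezout inequality for $r$ bodies is $r^r/r!$ in every dimension, which answers a question of Soprunov and Zvavitch. It also gives the exact constant in the Pl\"unnecke--Ruzsa inequality for convex bodies in $\R^n$, for any number of summands. For two summands this constant grows like $(4/3)^n$, and it never exceeds $e^{n/e}$. The proof replaces the bodies by a finite set of lattice points and then counts.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Two natural inequalities for convex bodies in $\R^n$ are false. The first is the analogue of B\'ezout's theorem,
\begin{equation}\label{eq:bezout}
V(K_1,\ldots,K_r,A[n-r])\,|A|^{r-1}\le b\prod_{i=1}^rV(K_i,A[n-1]),
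\end{equation}
with $b=1$. For $r\ge2$ and a full-dimensional $A$, it holds for all $K_i$ only when $A$ is a simplex \citep{LW26}. The second is log-submodularity of volume,
\begin{equation}\label{eq:pr}
|A|\,|A+B_1+B_2|\le c\,|A+B_1|\,|A+B_2|,
\end{equation}
with $c=1$. It fails for $n\ge3$ \citep{FMZ24}, and for $n\ge4$ it fails even for zonoids \citep{Sko26,FHM26,Sra26}.

\head{How badly do they fail?} Write $b_{n,r}$ and $c_n$ for the least constants that make \eqref{eq:bezout} and \eqref{eq:pr} true for all convex bodies. The earlier results known to us are:
\smallskip
\begin{small}
\begin{enumerate}[label=(\roman*)]
\item $r^r/r!\le b_{n,r}\le n^rr^r/r!$, and $r^r/r!$ is the best constant when the $K_i$ are zonoids \citep{SZ16};
\item $b_{n,2}=2$, from Fenchel's inequality, and $b_{n,r}\le2^{2^{r-1}-1}$ \citep{BGL18};
\item $b_{n,r}\le n^{r-1}$, by mass transport \citep{Xiao19};
\item the reverse Khovanskii--Teissier inequality on projective varieties \citep{JL23}, which can be iterated to give $b_{n,r}\le r!$;
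\item $c_n\le3^n$, and a version for more summands whose constant grows with their number \citep{BM12};
\item $(4/3+o(1))^n\le c_n\le\bigl((1+\sqrt5)/2\bigr)^n$, with $c_2=1$ and $c_3=4/3$ \citep{FMZ24}; and
\item a sharp form of \eqref{eq:pr} for anti-blocking bodies \citep{MNZ24}.
\end{enumerate}
\end{small}
\smallskip
We determine $b_{n,r}$ and $c_n$ exactly, along with the constants for any number of summands.

\head{Our approach.} Our strategy resembles one in \citet{Sra26}. To decide an inequality among a few bodies, or a few points of a hyperbolicity cone, that paper moves the relevant numbers into a concrete model and settles the question there. Shephard's theorem carries mixed volumes to log-concave sequences and back, and the Helton--Vinnikov theorem carries three points to three positive definite matrices.

Our model is a \emph{staircase}: a finite subset of $\N^r$ that is closed under decreasing a coordinate. Given $A,K_1,\ldots,K_r$, we build a staircase whose size is bounded below by one mixed volume and whose coordinate projections are bounded above by the others. The Loomis--Whitney inequality and its relatives then apply. As a result, arbitrary convex bodies $K_i$ are no worse than orthogonal segments.

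\head{Closest earlier work.} \citet{JL23} proved their inequality by comparing a multipoint Okounkov body with its projections onto two complementary subspaces. Applied to linear sections of a toric variety, their result gives Theorem~\ref{thm:cover} for a partition into two blocks. That case is enough for the value of $c_n$, although we have not seen this consequence recorded. Iterating it loses a factor at three blocks and gives $r!$ in place of $r^r/r!<e^r$. The new ingredient here is Lemma~\ref{lem:stair}, which controls all coordinate projections with a single staircase.

Counting leading exponents is the method of Newton--Okounkov bodies \citep{KK12,LM09}, and \citet{Gro08} used monomial orders to linearize the Loomis--Whitney inequality. Steps 1 and 3 of Lemma~\ref{lem:stair} adapt the classical argument for generalized Wronskians.

\section{Summary of the problems and resolutions}

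A \emph{convex body} is a nonempty compact convex set, and $|K|$ is its volume. Mixed volumes are normalized by $V(K,\ldots,K)=|K|$, and $K[j]$ means that $K$ is repeated $j$ times. We use their standard properties from \citet[Chapter~5]{Sch14}. We write $\N=\{0,1,\ldots\}$ and $[r]=\{1,\ldots,r\}$. The map $\pi_I$ \emph{deletes} the coordinates in $I$, and a point has $0$-dimensional volume $1$.

\begin{definition}[Uniform covers]
Let $q\ge1$. A list of subsets $I_1,\ldots,I_t$ of $[r]$ is a \emph{$q$-cover} if every element of $[r]$ lies in exactly $q$ of them. Repetitions and empty sets are allowed.
\end{definition}

\begin{table}[ht]
\caption{Summary of results. Each constant is best possible.}
\small
\begin{tabularx}{\textwidth}{@{}rXX@{}}
\toprule
 & Problem statement & Resolution\\
\midrule
1 & Uniform cover inequality for mixed volumes & Same constants as for segments and a box; Thm.~\ref{thm:cover}.\\[3pt]
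2 & Best B\'ezout constant \citep{SZ16} & $b_{n,r}=r^r/r!$; Thm.~\ref{thm:bezout}.\\[3pt]
3 & Pl\"unnecke--Ruzsa inequality for uniform covers \citep{BM12} & An explicit finite maximum; Thm.~\ref{thm:pr}.\\[3pt]
4 & Two summands \citep{FMZ24} & Closed form, $c_n\sim\frac{2}{\sqrt{\pi n}}(4/3)^n$; Cor.~\ref{cor:two}.\\[3pt]
5 & Arbitrarily many summands & $\max_r\binom nr(r/n)^r\le e^{n/e}$; Cor.~\ref{cor:many}.\\
\bottomrule
\end{tabularx}
\end{table}

\section{A uniform cover inequality for mixed volumes}

\noindent\textbf{Context.} The uniform cover inequality of \citet{BT95} bounds the size of a set by the sizes of its coordinate projections. The volume of a projection of $A$ is a mixed volume of $A$ with segments:
\begin{equation}\label{eq:proj}
V\bigl(([0,e_i])_{i\in I},A[n-|I|]\bigr)=\frac{(n-|I|)!}{n!}\,|\pi_IA|.
\end{equation}
We will replace these segments by arbitrary convex bodies. The counting inequality we need is the following.

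\begin{lemma}[\citealp{Fin92}]\label{lem:finner}
Let $S_1,\ldots,S_t$ be a $q$-cover of $[s]$, and let $\varphi_j:\N^{S_j}\to[0,\infty)$ be finitely supported. Then
\[
\sum_{\alpha\in\N^s}\prod_{j=1}^t\varphi_j(\alpha|_{S_j})^{1/q}\le\prod_{j=1}^t\Bigl(\sum_{\beta\in\N^{S_j}}\varphi_j(\beta)\Bigr)^{1/q}.
\]
\end{lemma}
\begin{proof}
Exactly $q$ factors depend on $\alpha_s$. Sum over $\alpha_s$, apply H\"older's inequality to these factors, and induct on $s$.
\end{proof}

The staircase comes from a statement about fields. For subspaces $W,U$ of a field, $WU$ denotes the span of all products.

\begin{lemma}[The staircase]\label{lem:stair}
Let $E_0$ be a field of characteristic zero, let $E=E_0(x_1,\ldots,x_r)$ be a purely transcendental extension, and let $F$ be a field extension of $E$ of finite degree $d$. For $I\subseteq[r]$ put $E_I=E_0(x_i:i\in I)$. Let $W,U\subseteq F$ be finite-dimensional $E_0$-subspaces such that $U$ spans $F$ over $E$. Then there is a staircase $\Gamma\subset\N^r$ with
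\[
\dim_{E_0}W\le d\,|\Gamma|
\qquad\text{and}\qquad
d\,|\pi_I\Gamma|\le\dim_{E_I}(E_IWU)\quad\text{for all }I\subseteq[r].
\]
\end{lemma}
\begin{proof}
Since $F/E$ is finite and separable, the derivations $\partial_i=\partial/\partial x_i$ extend uniquely to $F$, and the extensions commute. By the Leibniz rule, the Taylor map
\[
\tau:F\to F[[y_1,\ldots,y_r]],\qquad \tau(f)=\sum_{\alpha\in\N^r}\frac{\partial^\alpha f}{\alpha!}\,y^\alpha,
\]
is a homomorphism of $E_0$-algebras. Let $E$ act on power series by multiplying their coefficients, and let $M(W)$ be the $E$-span of $\tau(W)$.

Put $D_i=\partial_i-\partial/\partial y_i$, where $\partial_i$ acts on coefficients. This derivation vanishes on $\tau(F)$, so
\begin{equation}\label{eq:D}
D_i\bigl(c\,\tau(w)\bigr)=(\partial_ic)\,\tau(w)\qquad(c\in E,\ w\in F).
\end{equation}
In particular $D_i$ maps $M(W)$ into itself.

\smallskip
\emph{Step 1: $\dim_EM(W)=\dim_{E_0}W$.} Let $(w_j)$ be an $E_0$-basis of $W$. Suppose that $\sum_jc_j\tau(w_j)=0$ is a nontrivial relation over $E$ with the fewest nonzero terms, scaled so that some $c_j$ equals $1$. By \eqref{eq:D}, applying $D_i$ gives a shorter relation. Hence $\partial_ic_j=0$ for all $i$ and $j$, so every $c_j$ lies in $E_0$. Taking constant terms gives $\sum_jc_jw_j=0$, a contradiction.

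\smallskip
\emph{Step 2: the set $\Gamma$.} Order $\N^r$ by total degree, breaking ties lexicographically. This order is compatible with addition. The \emph{order} of a nonzero series is its least exponent, and the coefficient there is its \emph{leading coefficient}. Let $\Gamma$ be the set of orders of nonzero elements of $M(W)$.

For each $\alpha$, consider the elements of $M(W)$ with no terms below $\alpha$. Their coefficients of $y^\alpha$ form an $E$-subspace $\Lambda_\alpha\subseteq F$, which is nonzero exactly when $\alpha\in\Gamma$. The $\Lambda_\alpha$ are the successive quotients of a filtration of $M(W)$ with zero intersection. So $\Gamma$ is finite, and by Step~1
\[
\dim_{E_0}W=\sum_{\alpha\in\Gamma}\dim_E\Lambda_\alpha\le d\,|\Gamma|.
\]

\smallskip
\emph{Step 3: $\Gamma$ is a staircase.} Let $u\in M(W)$ have order $\alpha$, with $\alpha_i>0$. The series $\partial u/\partial y_i$ has order $\alpha-e_i$, because the characteristic is zero. The series $\partial_iu$ has no terms below $\alpha$. Thus $D_iu\in M(W)$ has order $\alpha-e_i$. Consequently $\pi_I$ maps
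\[
\Gamma_I=\{\alpha\in\Gamma:\alpha_i=0\text{ for all }i\in I\}
\]
bijectively onto $\pi_I\Gamma$.

\smallskip
\emph{Step 4: filling each cell.} Let $u\in M(W)$ have order $\alpha$ and leading coefficient $g\ne0$. The constant terms of the elements of $M(U)$ make up $EU=F$. If $u'\in M(U)$ has constant term $f\ne0$, then $uu'$ lies in $M(WU)$ and has order $\alpha$ and leading coefficient $gf$. Since $F$ is a field, $gF=F$. So for every $\alpha\in\Gamma$ we may choose $d$ elements of $M(WU)$, all of order $\alpha$, whose leading coefficients form an $E$-basis of $F$.

\smallskip
\emph{Step 5: restriction.} Let $\rho$ be the substitution $y_i=0$ for $i\in I$. It preserves the leading terms of the $d\,|\Gamma_I|$ elements chosen for $\alpha\in\Gamma_I$. Their images are linearly independent over $E$, as one sees from the least $\alpha$ occurring in a supposed relation. Hence
\[
d\,|\pi_I\Gamma|=d\,|\Gamma_I|\le\dim_E\rho\bigl(M(WU)\bigr).
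\]
If $c\in E_I$, then $\partial_jc=0$ for $j\notin I$, and so $\rho\tau(c)=c$. The ring homomorphism $\rho\tau$ is therefore $E_I$-linear. It follows that $\rho(M(WU))$ is spanned over $E$ by the images under $\rho\tau$ of an $E_I$-basis of $E_IWU$. This gives the second inequality.
\end{proof}

To pass from fields to convex bodies, let $F=\C(z_1,\ldots,z_n)$. For a lattice polytope $P$, let $L(P)\subset F$ be the complex span of the monomials $z^a$ with $a\in P\cap\Z^n$. The next statement is a standard consequence of the theorems of Bernstein and Hilbert. \emph{Appendix~\ref{sec:hilbert} gives the proof.}

\begin{proposition}[Mixed volumes as growth rates]\label{prop:hilbert}
Let $A,P_1,\ldots,P_n$ be lattice polytopes in $\R^n$, each containing $0,e_1,\ldots,e_n$. Let $W_m$ be the span of all products of $m$ elements of $L(A)$. There are algebraically independent $f_i\in L(P_i)$ such that
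\[
[F:\C(f_1,\ldots,f_n)]=n!\,V(P_1,\ldots,P_n),
\]
and such that for every $J\subseteq[n]$, with $p=n-|J|$ and $\C(f_J)=\C(f_i:i\in J)$,
\[
\dim_{\C(f_J)}\bigl(\C(f_J)W_m\bigr)=\Bigl(\frac{n!}{p!}\,V\bigl((P_i)_{i\in J},A[p]\bigr)+o(1)\Bigr)m^p\qquad(m\to\infty).
\]
\end{proposition}

\begin{theorem}[\textsc{Proved}: uniform covers for mixed volumes]\label{thm:cover}
Let $1\le r\le n$, and let $A$, $K_1,\ldots,K_r$ and $C_1,\ldots,C_{n-r}$ be convex bodies in $\R^n$. For $I\subseteq[r]$ put
\[
v_I=V\bigl((K_i)_{i\in I},\,A[r-|I|],\,C_1,\ldots,C_{n-r}\bigr).
\]
If $I_1,\ldots,I_t$ is a $q$-cover of $[r]$, then
\begin{equation}\label{eq:cover}
v_{[r]}^{\,q}\Bigl(\frac{v_\emptyset}{r!}\Bigr)^{t-q}\le\prod_{j=1}^t\frac{v_{I_j}}{(r-|I_j|)!}.
\end{equation}
\end{theorem}
\begin{proof}
If $t=q$, every $I_j$ equals $[r]$ and there is nothing to prove. Assume $t>q$.

Both sides of \eqref{eq:cover} are continuous and translation invariant in each body. They are also homogeneous of the same degree in each body: degree $q$ in $K_i$, degree $r(t-q)$ in $A$, and degree $t$ in $C_i$. Approximate each body by a full-dimensional rational polytope, then translate and dilate it. We may thus assume that all the bodies are lattice polytopes containing $0,e_1,\ldots,e_n$. In particular every $v_I$ is positive.

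Apply Proposition~\ref{prop:hilbert} to $(P_1,\ldots,P_n)=(K_1,\ldots,K_r,C_1,\ldots,C_{n-r})$. Put
\[
E_0=\C(f_{r+1},\ldots,f_n),\qquad x_i=f_i\quad(1\le i\le r),\qquad d=[F:E]=n!\,v_{[r]}.
\]
The case $J=[n]$ of the proposition gives an $m_0$ with $EW_{m_0}=F$. Now apply Lemma~\ref{lem:stair} with $W=E_0W_m$ and $U=E_0W_{m_0}$, so that $WU=E_0W_{m+m_0}$. The proposition, with $J=I\cup\{r+1,\ldots,n\}$, evaluates all the dimensions in the lemma. We obtain staircases $\Gamma_m\subset\N^r$ with
\begin{equation}\label{eq:model}
|\Gamma_m|\ge\Bigl(\frac{v_\emptyset}{r!\,v_{[r]}}+o(1)\Bigr)m^r,
\qquad
|\pi_I\Gamma_m|\le\Bigl(\frac{v_I}{(r-|I|)!\,v_{[r]}}+o(1)\Bigr)m^{r-|I|}.
\end{equation}

The complements $[r]\setminus I_j$ form a $(t-q)$-cover of $[r]$. Lemma~\ref{lem:finner}, applied to the indicator functions of the sets $\pi_{I_j}\Gamma_m$, gives
\[
|\Gamma_m|^{t-q}\le\prod_{j=1}^t|\pi_{I_j}\Gamma_m|.
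\]
Insert \eqref{eq:model}. The powers of $m$ agree, because $\sum_j(r-|I_j|)=r(t-q)$. Letting $m\to\infty$ and multiplying by $v_{[r]}^{\,t}$ yields \eqref{eq:cover}.
\end{proof}

One family of bodies shows that all our constants are sharp. Convex hulls of this type give the known lower bounds in \citet{SZ16} and \citet{FMZ24}. For $1\le r\le n$ let
\begin{equation}\label{eq:Ar}
A_r=\bigl\{(x,y)\in[0,\infty)^r\times[0,\infty)^{n-r}:\ \|x\|_\infty+\|y\|_1\le1\bigr\}.
\end{equation}

\begin{lemma}[An extremal body]\label{lem:ext}
For $I\subseteq[r]$ we have $|\pi_IA_r|=(r-|I|)!/(n-|I|)!$. With $K_i=[0,e_i]$ and $A=C_1=\cdots=C_{n-r}=A_r$, equality holds in \eqref{eq:cover} for every uniform cover.
\end{lemma}
\begin{proof}
Put $a=r-|I|$ and $k=n-r$. The fiber of $\pi_IA_r$ over $y$ is an $a$-dimensional cube of side $1-\|y\|_1$. The integral of $(1-\|y\|_1)^a$ over the standard $k$-simplex is $a!/(a+k)!$, which is the first claim. By \eqref{eq:proj} we get $v_I=(r-|I|)!/n!$, so both sides of \eqref{eq:cover} equal $(n!)^{-t}$.
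\end{proof}

\begin{remark}[Alexandrov--Fenchel is not enough]
Theorem~\ref{thm:cover} does not extend to all Lorentzian polynomials. \citet{Huh22} gives the Lorentzian cubic
\[
14x_1^3+6x_1^2x_2+24x_1^2x_3+12x_1x_2x_3+6x_1x_3^2+3x_2x_3^2.
\]
Were it the volume of $x_1A+x_2K_1+x_3K_2$, then with $K_3=K_2$ we would have $v_\emptyset=14$, $v_{\{1\}}=v_{\{2,3\}}=2$ and $v_{[3]}=1$. For the cover $\{1\},\{2,3\}$, inequality \eqref{eq:cover} would read $14/6\le2$.
\end{remark}

\section{The B\'ezout constant of Soprunov and Zvavitch}

\credit{Posed by}{\citet{SZ16}}
\credit{Previously settled}{$r=2$, and zonoids $K_1,\ldots,K_r$}
\medskip

\noindent\textbf{Context.} When $A$ is the standard simplex and the $K_i$ are Newton polytopes, \eqref{eq:bezout} with $b=1$ says that the degree of a generic complete intersection is at most the product of the degrees. For other bodies $A$ a constant is needed.

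\begin{problem}[paraphrased]\label{prob:bezout}
For $2\le r\le n$, find the least constant $b_{n,r}$ such that \eqref{eq:bezout} holds for all convex bodies $A,K_1,\ldots,K_r$ in $\R^n$.
\end{problem}

We answer the question with multiplicities allowed.

\begin{theorem}[\textsc{Solved}: the best B\'ezout constant]\label{thm:bezout}
Let $r_1,\ldots,r_t\ge1$ with $r=r_1+\cdots+r_t\le n$. All convex bodies $A,K_1,\ldots,K_t$ in $\R^n$ satisfy
\begin{equation}\label{eq:bezmult}
V(K_1[r_1],\ldots,K_t[r_t],A[n-r])\,|A|^{t-1}\le\frac{(r!)^{t-1}}{\prod_j(r-r_j)!}\,\prod_{j=1}^tV(K_j[r_j],A[n-r_j]),
\end{equation}
and the constant cannot be lowered. In particular,
\[
b_{n,r}=\frac{r^r}{r!}\qquad\text{for all }2\le r\le n.
\]
\end{theorem}
\begin{proof}
Split $[r]$ into blocks $I_j$ of sizes $r_j$. Apply Theorem~\ref{thm:cover} to this $1$-cover, with $K_j$ in every position of $I_j$ and with $C_1=\cdots=C_{n-r}=A$. This gives \eqref{eq:bezmult}.

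For sharpness take $A=A_r$ and $K_j=\sum_{i\in I_j}[0,e_i]$. A mixed volume with a repeated segment vanishes. By multilinearity, each side of \eqref{eq:bezmult} is therefore $\prod_jr_j!$ times the corresponding expression for the segments. Lemma~\ref{lem:ext} gives equality, and both sides are positive.

When every $r_j=1$, the constant is $(r!)^{r-1}/((r-1)!)^r=r^r/r!$.
\end{proof}

\begin{remark}[Scope]
The constant does not depend on $n$, and it agrees with the one Soprunov and Zvavitch found for zonoids. The extremal $K_j$ above are flat. By continuity, the same constants are optimal among bodies with interior points. For a particular $A$ the best constant can be smaller, as the simplex shows.
\end{remark}

\section{Pl\"unnecke--Ruzsa constants for convex bodies}

\credit{Studied by}{\citet{BM12} and \citet{FMZ24}}
\credit{Previously settled}{two summands with $n\le3$, and anti-blocking bodies}
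\medskip

\noindent\textbf{Context.} For convex bodies $B_1,\ldots,B_s$ and $S\subseteq[s]$, write $B_S=\sum_{i\in S}B_i$, with $B_\emptyset=\{0\}$. Pl\"unnecke--Ruzsa inequalities bound the growth of $A$ on adding all the $B_i$ in terms of its growth on adding a few of them. If volume were log-submodular, the constant in the following problem would be $1$.

\begin{problem}[paraphrased]\label{prob:pr}
Let $S_1,\ldots,S_t$ be a $q$-cover of $[s]$. Find the least constant $c$ such that all convex bodies $A,B_1,\ldots,B_s$ in $\R^n$ satisfy
\begin{equation}\label{eq:frac}
|A|^{t-q}\,|A+B_{[s]}|^q\le c\prod_{j=1}^t|A+B_{S_j}|.
\end{equation}
\end{problem}

For $\alpha\in\N^s$ put $\alpha(S)=\sum_{i\in S}\alpha_i$ and $|\alpha|=\alpha([s])$. For $|\alpha|\le n$ define
\begin{equation}\label{eq:Dalpha}
D(\alpha)=\binom{n}{|\alpha|}^{q-t}\ \prod_{j=1}^t\binom{n-\alpha(S_j)}{n-|\alpha|}.
\end{equation}
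Comparing the two sides of \eqref{eq:frac} coefficient by coefficient is the method of \citet{FMZ24}. Theorem~\ref{thm:cover} makes each comparison sharp.

\begin{theorem}[\textsc{Solved}: the best Pl\"unnecke--Ruzsa constant]\label{thm:pr}
The least constant in \eqref{eq:frac} is $c=\max_{|\alpha|\le n}D(\alpha)$.
\end{theorem}
\begin{proof}
For $\alpha\in\N^s$ with $|\alpha|\le n$ let
\[
T(\alpha)=\frac{n!}{(n-|\alpha|)!\,\alpha!}\,V(B_1[\alpha_1],\ldots,B_s[\alpha_s],A[n-|\alpha|]),
\]
and let $T(\alpha)=0$ if $|\alpha|>n$. Write $\alpha_S$ for the vector that agrees with $\alpha$ on $S$ and vanishes elsewhere. By Minkowski's theorem, $|A+B_S|$ is the sum of $T(\beta)$ over all $\beta$ supported in $S$. We claim that
\begin{equation}\label{eq:termwise}
|A|^{t-q}\,T(\alpha)^q\le D(\alpha)\prod_{j=1}^tT(\alpha_{S_j})\qquad(|\alpha|\le n).
\end{equation}

For $\alpha=0$ both sides equal $|A|^t$. Otherwise put $r=|\alpha|$, $k=n-r$ and $r_j=\alpha(S_j)$. Let $K_1,\ldots,K_r$ list each $B_i$ exactly $\alpha_i$ times, and let every $C_i$ be $A$. Let $I_j$ be the set of positions occupied by the $B_i$ with $i\in S_j$. The $I_j$ form a $q$-cover of $[r]$, with $|I_j|=r_j$. Moreover $v_\emptyset=|A|$ and $\prod_j\alpha_{S_j}!=(\alpha!)^q$. Theorem~\ref{thm:cover} therefore gives \eqref{eq:termwise} with the constant
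\begin{equation}\label{eq:Dfact}
\Bigl(\frac{r!}{n!}\Bigr)^{t-q}\frac1{(k!)^q}\prod_{j=1}^t\frac{(n-r_j)!}{(r-r_j)!}.
\end{equation}
Since $n!/r!=k!\binom nr$ and $(n-r_j)!/(r-r_j)!=k!\binom{n-r_j}{k}$, this constant equals $D(\alpha)$.

Now take $q$th roots in \eqref{eq:termwise}, sum over $\alpha$, and apply Lemma~\ref{lem:finner}. With $c=\max D(\alpha)$ we get
\[
|A|^{(t-q)/q}\,|A+B_{[s]}|\le c^{1/q}\sum_\alpha\prod_{j=1}^tT(\alpha_{S_j})^{1/q}\le c^{1/q}\prod_{j=1}^t|A+B_{S_j}|^{1/q},
\]
which is \eqref{eq:frac}.

It remains to show that no constant below $D(\alpha)$ works. For $\alpha=0$, take every $B_i$ to be a point. Otherwise take $A=A_r$ with $r=|\alpha|$. Split $[r]$ into blocks $J_1,\ldots,J_s$ of sizes $\alpha_1,\ldots,\alpha_s$, and put $B_i=\lambda\sum_{l\in J_i}[0,e_l]$. As $\lambda\to\infty$, formula \eqref{eq:proj} and Lemma~\ref{lem:ext} give
\[
|A+B_S|=\lambda^{\alpha(S)}\Bigl(\frac{(r-\alpha(S))!}{(n-\alpha(S))!}+o(1)\Bigr).
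\]
Since $\sum_jr_j=qr$, the ratio $|A|^{t-q}|A+B_{[s]}|^q/\prod_j|A+B_{S_j}|$ tends to \eqref{eq:Dfact}, that is, to $D(\alpha)$.
\end{proof}

The maximum can be evaluated at the two extremes, for two summands and for many.

\begin{corollary}[Two summands]\label{cor:two}
Write $n=n_1+n_2+n_3$ with nonnegative integers that differ by at most one. The best constant in \eqref{eq:pr} is
\[
c_n=\frac{(n-n_1)!\,(n-n_2)!\,(n-n_3)!}{n_1!\,n_2!\,n_3!\,n!}=\frac{2+o(1)}{\sqrt{\pi n}}\Bigl(\frac43\Bigr)^n.
\]
For $n=2,\ldots,8$ its values are $1,\ \frac43,\ \frac32,\ \frac95,\ \frac{12}5,\ \frac{20}7,\ \frac{25}7$.
\end{corollary}
\begin{proof}
Use the cover $\{1\},\{2\}$, and put $a_1=\alpha_1$, $a_2=\alpha_2$ and $a_3=n-|\alpha|$. Then \eqref{eq:Dalpha} becomes
\[
D=\frac1{n!}\prod_{i=1}^3\frac{(n-a_i)!}{a_i!},
\]
which is symmetric in $a_1,a_2,a_3$. Suppose that $a_1\ge a_2+2$. Replacing $(a_1,a_2)$ by $(a_1-1,a_2+1)$ multiplies $D$ by
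\[
\frac{a_1(n+1-a_1)}{(a_2+1)(n-a_2)}.
\]
The numerator minus the denominator is $(a_1-a_2-1)a_3\ge0$. So the maximum is attained at the balanced triple. Stirling's formula gives the asymptotics.
\end{proof}

\begin{corollary}[Any number of summands]\label{cor:many}
Let $\gamma_n=\max_{1\le r\le n}\binom nr(r/n)^r$. For every $q$-cover, \eqref{eq:frac} holds with $c=\gamma_n^{\,q}$. In particular, for every $s$,
\[
|A|^{s-1}\,|A+B_1+\cdots+B_s|\le\gamma_n\prod_{i=1}^s|A+B_i|,
\]
and $\gamma_n$ is the best constant here whenever $s\ge n$. Moreover $\gamma_n\le e^{n/e}$ and $\gamma_n^{1/n}\to e^{1/e}$.
\end{corollary}
\begin{proof}
We have $D(0)=1\le\gamma_n$. Let $r=|\alpha|\ge1$ and $k=n-r$. For $0\le a\le r$,
\[
\binom{n-a}{k}\Big/\binom nk=\prod_{i=0}^{a-1}\frac{r-i}{n-i}\le\Bigl(\frac rn\Bigr)^a,
\]
with equality when $a\le1$. Since $\sum_j\alpha(S_j)=qr$, it follows that $D(\alpha)\le\bigl(\binom nr(r/n)^r\bigr)^q$. For the cover by singletons, equality holds whenever $\alpha\in\{0,1\}^s$. If $s\ge n$, such an $\alpha$ exists for every $r\le n$.

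Finally, $\binom nr(r/n)^r(k/n)^k$ is the largest atom of a binomial law with parameters $n$ and $r/n$. It therefore lies between $1/(n+1)$ and $1$. The function $k\mapsto(n/k)^k$, read as $1$ at $k=0$, has maximum $e^{n/e}$ at $k=n/e$. The last two claims follow, on taking $k=\lfloor n/e\rfloor$ for the lower bound.
\end{proof}

\begin{remark}[Scope]
The lower bound $(4/3+o(1))^n$ of \citet{FMZ24} thus has the correct rate. Our extremal configurations use large, flat summands and a body $A_r$ that is not a zonoid in general. We do not determine the best constant when $A$ is required to be a zonoid.
\end{remark}

\section{Conclusion}

\noindent B\'ezout's inequality and log-submodularity both fail for convex bodies, and we now know by exactly how much. In both cases the worst behavior already appears when the bodies other than $A$ are cubes in orthogonal coordinate subspaces. The reason is \eqref{eq:model}: after normalization, the mixed volumes of arbitrary bodies are controlled by the projections of a single staircase.

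Our proof passes through lattice approximation, so it does not classify the equality cases of Theorem~\ref{thm:cover}. A proof within convex geometry might do so.

\subsection*{Statement on AI usage}
This paper was written by an AI system. No step of the proofs relies on machine computation.

\appendix
\section{Mixed volumes as growth rates}\label{sec:hilbert}

We use the theorem of \citet{Ber75} in the following form. For lattice polytopes $Q_1,\ldots,Q_n$ in $\R^n$, there is a nonempty Zariski-open set $\Omega\subseteq L(Q_1)\times\cdots\times L(Q_n)$ such that, for $g\in\Omega$, the system $g_1=\cdots=g_n=0$ has exactly $n!\,V(Q_1,\ldots,Q_n)$ solutions in $(\C^*)^n$.

Suppose that every $Q_i$ contains $0$ and that the mixed volume is positive. If $g\in\Omega$, then $g-c\in\Omega$ for all $c$ in a nonempty Zariski-open subset of $\C^n$. So $g:(\C^*)^n\to\C^n$ is dominant, and its general fiber has $n!\,V(Q_1,\ldots,Q_n)$ points. In characteristic zero this means that the $g_i$ are algebraically independent and that
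\begin{equation}\label{eq:degree}
[F:\C(g_1,\ldots,g_n)]=n!\,V(Q_1,\ldots,Q_n)\qquad(g\in\Omega).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:hilbert}]
For $J\subseteq[n]$, let $\Omega_J$ be the set $\Omega$ for the list made of $(P_i)_{i\in J}$ and $p=n-|J|$ copies of $A$. All these polytopes are full-dimensional, so the mixed volume is positive. The projection of $\Omega_J$ to $\prod_{i\in J}L(P_i)$ is nonempty and Zariski-open. There are finitely many sets $J$, so we can fix $f=(f_1,\ldots,f_n)$ with $f_J$ in this projection for every $J$. For $J=[n]$, \eqref{eq:degree} gives the first assertion.

Now fix $J$, and put $\Bbbk=\C(f_J)$. The set
\[
\Omega'=\{(w_1,\ldots,w_p)\in L(A)\times\cdots\times L(A):(f_J,w)\in\Omega_J\}
\]
is nonempty and Zariski-open. With a new variable $\xi$, form the graded domain
\[
\mathcal S=\bigoplus_{m\ge0}\Bbbk W_m\,\xi^m\subset F[\xi],\qquad W_0=\C.
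\]
It is generated over $\Bbbk$ by $L(A)\xi$, and it contains $\xi,z_1\xi,\ldots,z_n\xi$. Its fraction field is therefore $F(\xi)$, and its Krull dimension is $p+1$. So $\mathcal S/\xi\mathcal S$ has dimension $p$.

We choose $w_1,\ldots,w_p\in L(A)$ one at a time. Suppose that $i\le p$ and that $\mathcal S/(\xi,w_1\xi,\ldots,w_{i-1}\xi)$ has dimension $p-i+1>0$. None of its finitely many minimal primes contains all of $L(A)\xi$, because $L(A)\xi$ generates the irrelevant maximal ideal. Each of them thus excludes only a proper complex subspace of $L(A)$. Choose $w_i$ outside these subspaces, and so that $(w_1,\ldots,w_i)$ still extends to a point of $\Omega'$. The second requirement is a nonempty Zariski-open condition, so both can be met. This choice lowers the dimension by one.

After $p$ steps the quotient has dimension zero, and $w\in\Omega'$. By the graded Nakayama lemma, $\mathcal S$ is a finitely generated module over
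\[
\mathcal R=\Bbbk[\xi,w_1\xi,\ldots,w_p\xi].
\]
Comparing dimensions shows that $\mathcal R$ is a polynomial ring in $p+1$ variables. By \eqref{eq:degree}, the rank of $\mathcal S$ over $\mathcal R$ is
\[
\delta=[F(\xi):\Bbbk(w)(\xi)]=[F:\C(f_J,w)]=n!\,V\bigl((P_i)_{i\in J},A[p]\bigr).
\]
Choose $\delta$ homogeneous elements of $\mathcal S$ that are independent over $\mathcal R$. They generate a free submodule with Hilbert function $(\delta/p!+o(1))m^p$. The quotient is a finitely generated graded torsion module, so its Hilbert function is $o(m^p)$. Hence $\dim_\Bbbk(\Bbbk W_m)=(\delta/p!+o(1))m^p$, as claimed.
\end{proof}

\end{document}
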